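\documentclass[aps,prl,twocolumn]{revtex4-1}

\usepackage{amsmath,amssymb}

\begin{document}

\newcommand{\MCT}{{\small MCT}}
\newcommand{\CFS}{{\small CFS}}
\newcommand{\RFOT}{{\small RFOT}}
\newcommand{\FA}{{\small FA}}
\newcommand{\ff}{{\mathsf f}}
\newcommand{\fc}{f_{\rm c}}
\newcommand{\uc}{u_{\rm c}}
\newcommand{\cF}{{\cal F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\title{Exact mode-coupling equations from cooperative facilitation dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Facilitated spin models on the Bethe lattice share the asymptotic scaling laws of mode-coupling theory (\MCT), but the \MCT\ equation of motion has so far been only an approximation for them. We prove that, at large connectivity, kinetic constraints alone can generate this equation exactly, at all times and at any distance from the glass transition. This is shown for (i) binary facilitated spins on a tree, which realize every exponent parameter $1/2<\lambda<1$; (ii) a multistate $\ff$-facilitated model on an arbitrary lattice, whose correlator becomes that of the spherical $(\ff+1)$-spin glass; and (iii) constrained vector spins, which realize every overdamped \MCT\ model with finitely many wave vectors and a polynomial kernel with nonnegative coefficients. All three systems have trivial thermodynamics.
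\end{abstract}

\maketitle

A liquid close to its glass transition relaxes in two steps. Correlations first approach and cross a plateau ($\beta$ relaxation), and then decay to zero on a much longer time scale ($\alpha$ relaxation). Mode-coupling theory (\MCT) derives both steps, and the crossover between them, from one closed equation of motion~\cite{Goetze_book,F2}. This equation is an approximation for liquids. It is exact for spherical spin glasses~\cite{pspin}, a fact central to the random first order transition (\RFOT) scenario~\cite{RFOT}. In the cooperative facilitation scenario (\CFS) of Fredrickson and Andersen (\FA), by contrast, spins do not interact and slow dynamics is due to kinetic constraints~\cite{FrAn}. Equations of \MCT\ type have long been used for such models, but as uncontrolled closures~\cite{FrAn,closures}.

The relation between \MCT\ and \CFS\ was made quantitative by Sellitto, whose simulations of the \FA\ model on the Bethe lattice follow the leading order \MCT\ formulas for the crossover~\cite{Sellitto} (see also Ref.~\cite{numerics}). He argued that \MCT\ has a purely dynamic realization and that a map between \CFS\ and \RFOT\ must exist. Perrupato and Rizzo later derived the $\beta$-scaling equation and its exponents from a numerically observed hierarchy of blocking histories~\cite{PeRi}. The first correction has just been obtained for continuous transitions, under a further re-equilibration assumption~\cite{PeMeRi}. These derivations concern the vicinity of the plateau, and the memory kernel proposed for all times in Ref.~\cite{Onder} is approximate. Kawasaki and Kim solved exactly a different model with trivial statics, whose equations contain hopping terms that are absent from ideal \MCT~\cite{KaKi}.

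In this Letter we derive the full ideal \MCT\ equation for three families of kinetically constrained models, in a limit of large connectivity. No closure, scaling ansatz or numerical input is used. The short-time transient, both scaling laws and all their corrections are then those of \MCT.

{\bf \MCT\ equations}. -- We consider the overdamped equation
\beq
\tau\dot\phi(t)+\phi(t)+\int_0^t m(t-t')\,\dot\phi(t')\,\dd t'=0 ,
\label{mct}
\eeq
with $\phi(0)=1$ and $m(t)=\cF(\phi(t))$. Here $\cF$ is a polynomial or an entire function with nonnegative Taylor coefficients, and $\cF(0)=0$. With finitely many wave vectors $\nu$, there is one such equation for each $\phi_\nu$, and $\cF_\nu$ depends on all the correlators. We use the following theorem~\cite{GoSj}: Eq.~(\ref{mct}) has a unique solution, this solution is completely monotone, and its long-time limit $f$ is the largest root in $[0,1)$ of
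\beq
\frac{f}{1-f}=\cF(f).
\label{static}
\eeq
For the Laplace transform $\hat\phi(\zeta)=\int_0^\infty e^{-\zeta t}\phi(t)\,\dd t$, Eq.~(\ref{mct}) reads
\beq
1-\zeta\hat\phi=\frac{1}{1+\zeta\tau+\zeta\hat m}.
\label{laplace}
\eeq
This is also the transform of $\tau(\phi-1)+1*\phi+m*(\phi-1)=0$, where $*$ denotes convolution. By Gronwall's inequality, the latter equation has only one continuous solution with values in $[0,1]$.

The standard asymptotic analysis of Eq.~(\ref{mct}) gives the scaling laws~\cite{Goetze_book}. At a small separation $\sigma$ from a generic discontinuous transition, where $f$ jumps to $\fc$, the liquid obeys
\beq
\phi(t)-\fc\simeq c_\sigma\,g(t/t_\sigma),\qquad \phi(t)\simeq\tilde\phi(t/t'_\sigma)
\label{scaling}
\eeq
in the $\beta$ and $\alpha$ regimes, respectively. The scales are $c_\sigma\propto|\sigma|^{1/2}$, $t_\sigma\propto|\sigma|^{-\frac1{2a}}$ and $t'_\sigma\propto|\sigma|^{-\frac1{2a}-\frac1{2b}}$, with
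\beq
\frac{\Gamma(1-a)^2}{\Gamma(1-2a)}=\frac{\Gamma(1+b)^2}{\Gamma(1+2b)}=\lambda .
\eeq
For a single correlator, $\lambda=\frac12(1-\fc)^3\cF''(\fc)$. At $\sigma=0$ one has the critical decay $\phi-\fc\propto t^{-a}$.

We shall twice need the following remark. If a correlator $\Phi$ is nonincreasing and $\Phi\ge f$, then for $t\ge t_0$
\beq
|\Phi(t)-\phi(t)|\le|\Phi(t_0)-\phi(t_0)|+\phi(t_0)-f .
\label{uniform}
\eeq
For such correlators, convergence to $\phi$ on bounded time intervals implies uniform convergence on $t\ge0$.

{\bf \CFS}. -- Consider binary spins on an infinite rooted tree. In equilibrium they are independent, solidlike with probability $p$ and liquidlike with probability $q=1-p$. The children of every site are divided into disjoint \emph{cages}, with $D_n$ cages of size $n$ for finitely many $n\ge1$. A cage is closed when all its spins are solidlike. Spin $i$ is facilitated, $c_i=1$, if none of its cages is closed; otherwise $c_i=0$. The dynamics is Metropolis: spin $i$ becomes liquidlike at rate $c_i$ and solidlike at rate $c_i\,p/q$. The correlator $\Phi(t)$ is the persistence of a spin that is solidlike at time $0$.

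\emph{Fix $V(x)=\sum_n v_nx^n$ with $v_n\ge0$, and let $D_n=\lceil v_np^{-n}\rceil$. As $p\to0$, the persistence converges, uniformly in $t\ge0$, to the solution of Eq.~(\ref{mct}) with}
\beq
\cF(x)=e^{V(x)}-1,\qquad \tau=e^{V(1)} .
\label{kernel1}
\eeq

To prove this, note that the children of the root evolve independently of one another and of the root, and that each has persistence $\Phi$. If $c(t)$ is the constraint at the root, then $\Phi(t)=\la\exp[-\int_0^tc]\ra$, that is,
\beq
\Phi(t)=1+\sum_{l\ge1}(-1)^l\!\int\la c(t_1)\cdots c(t_l)\ra\,\dd t_1\cdots\dd t_l ,
\label{dyson}
\eeq
where $0<t_1<\dots<t_l<t$. Fix these times and one cage of size $n$. Let $E_j$ be the event that the cage is closed at $t_j$; it has probability $p^n$. We split the union of the $E_j$ according to the last one that occurs.

Given $E_j$ with $j<l$, this event can be the last only if a spin of the cage flips in $(t_j,t_{j+1}]$. Such a flip has probability $1-\Phi(t_{j+1}-t_j)^n$. After it, the cage can close again only if one of its spins becomes solidlike, which happens before $t$ with probability at most $ntp/q$. Hence the cage is closed at one or more of the $l$ times with probability
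\beq
p^n\Big\{1+\sum_{j<l}\big[1-\Phi(t_{j+1}-t_j)^n\big]+O(lpt)\Big\}.
\eeq
Different cages are independent, and $D_np^n\to v_n$. Therefore
\beq
\la c(t_1)\cdots c(t_l)\ra=\tau^{-l}\prod_{j<l}e^{V(\Phi(t_{j+1}-t_j))}+o(1).
\label{factor}
\eeq
This is the factorization of a regenerative event, here the emptiness of an infinite-server queue~\cite{Kingman}. Such queues were used for growing trees in Ref.~\cite{Fayolle}.

Since $|\dot\Phi|\le1$, every sequence $p\to0$ has a subsequence along which $\Phi$ converges locally uniformly to some $\phi$. The $l$th term of Eq.~(\ref{dyson}) is bounded by $t^l/l!$, so we may pass to the limit term by term. Put $m=e^{V(\phi)}-1$ and $R=(1+m)/\tau\le1$. By Eq.~(\ref{factor}) the $l$th term becomes a convolution, with Laplace transform $(-1)^l\hat R^{\,l-1}/(\tau\zeta^2)$. For $\zeta>1$ the series sums to
\beq
1-\zeta\hat\phi=\frac{1}{\tau\zeta\,(1+\hat R)}=\frac{1}{1+\zeta\tau+\zeta\hat m},
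\eeq
which is Eq.~(\ref{laplace}). By uniqueness, all subsequences have the same limit.

A solidlike spin never flips if it has a closed cage, each member of which has a closed cage, and so on. The probability of this structure is the largest fixed point in $[0,1]$ of the increasing map
\beq
y\mapsto1-\prod_n(1-p^ny^n)^{D_n}\ \ge\ 1-e^{-V(y)} .
\eeq
For the kernel (\ref{kernel1}), Eq.~(\ref{static}) reads $f=1-e^{-V(f)}$. Thus $\Phi\ge f$, and Eq.~(\ref{uniform}) completes the proof.

At a discontinuous transition $(1-\fc)V'(\fc)=1$, so that
\beq
\lambda=\tfrac12+\tfrac12(1-\fc)^2\,V''(\fc).
\label{lambda}
\eeq
For a single cage size $n\ge2$, the plateau solves $\fc/(1-\fc)=n|\ln(1-\fc)|$, and Eq.~(\ref{lambda}) gives
\beq
\lambda_n=\frac12+\frac{n-1}{2n\,|\ln(1-\fc)|}.
\eeq
Pairs give $\fc\simeq0.715$ and $\lambda_2=1/(2\fc)\simeq0.699$, while $\lambda_n\to1/2$ as $n\to\infty$. If sizes $n$ and $n+1$ are mixed, the Taylor series of $-\ln(1-x)-V(x)$ has at most two sign changes. By Descartes' rule its double zero $\fc$ is unique and nondegenerate, so $\lambda$ varies continuously from $\lambda_n$ to $\lambda_{n+1}$. For sizes $1$ and $2$, the transition line has $v_2=[\fc/(1-\fc)+\ln(1-\fc)]/\fc^2$, and $\lambda$ goes from $\lambda_2$ to $1$ as $\fc$ decreases to $0$. Every $\lambda\in(1/2,1)$ therefore occurs.

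The proof also covers the original, unoriented \FA\ model on the Bethe lattice with coordination $z$, facilitation parameter $\ff=z-1$ and $p=v_1/(z-1)$. While a spin stays solidlike, the branches attached to it evolve independently. The persistence $\Phi$ of a spin with one neighbor held solidlike thus satisfies Eqs.~(\ref{dyson})--(\ref{factor}) with $V(x)=v_1x$. As $z\to\infty$ it obeys \MCT\ with $\cF(x)=e^{v_1x}-1$, which has a continuous transition at $v_1=1$.

{\bf Arbitrary lattices}. -- We now remove the tree geometry, by giving the solidlike state $Q$ colors. Take any lattice, finite or infinite, in which each site $i$ has $z=Qk$ neighbors. Split them in any way into $Q$ disjoint groups $A_{i\alpha}$ of $k$ sites. In equilibrium the spins are independent: $s_i=0$ (liquidlike) with probability $q$, and $s_i=\alpha\in\{1,\dots,Q\}$ with probability $p/Q$ each. The rates are
\beq
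w(\alpha\to0)=c_{i\alpha},\qquad w(0\to\alpha)=r\,c_{i\alpha},
\eeq
with $r=p/(Qq)$ as required by detailed balance. Here $c_{i\alpha}=1$ if at least $\ff$ spins of $A_{i\alpha}$ are liquidlike, and $c_{i\alpha}=0$ otherwise, where $2\le\ff\le k$. One may think of a molecule that needs free volume on the side selected by its orientation (a different directional rule appears in Ref.~\cite{arrow}). For $Q=1$ and $q/p=e^{-1/T}$ this is the \FA\ model, up to the unit of time.

Let $n_i^\alpha$ be the indicator of $s_i=\alpha$. The correlator is now $\Phi(t)=\la n_o^0(t)\,n_o^0(0)\ra/q$, at any site $o$. Define
\beq
u=p\binom{k}{\ff}q^{\ff-1},\qquad \epsilon=(k-\ff)q+\frac1{\sqrt{Qq}} .
\eeq
In this section $K$ denotes constants that depend only on $\ff$ and $u$.

\emph{Let $\phi$ solve Eq.~(\ref{mct}) with $\cF(x)=x^\ff/u$ and $\tau=1/u$. On every lattice, for $\epsilon\le1$,}
\beq
|\Phi(t)-\phi(t)|\le K\epsilon\,e^{Kt}.
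\label{bound}
\eeq
\emph{For $u\le\uc=(\ff-1)^{\ff-1}/\ff^{\,\ff}$, the error is also at most $K\epsilon^{1/4}t$. As $\epsilon\to0$ at fixed $u$, the convergence is uniform in $t\ge0$ on every lattice if $u>\uc$, and on the Bethe lattice for all $u$.}

Any $u>0$ is reached with $\epsilon\to0$ by taking $k\to\infty$, $q$ of order $k^{-\ff/(\ff-1)}$, and $Qq\to\infty$. For $k=\ff$ it suffices to let $Q\to\infty$ at fixed temperature. The limit equation has its transition at $\uc$, with $\fc=1-1/\ff$, and the liquid is $u>\uc$. For $\ff=2$ it is the original schematic model~\cite{F2}. In the liquid it is, up to the unit of time, the equilibrium equation of the spherical $(\ff+1)$-spin glass at the temperature $T_{\rm sg}$ given by $u=2T_{\rm sg}^2/(\ff+1)$~\cite{pspin}.

The idea of the proof is that a spin which becomes solidlike can return only when the same $\ff$ neighbors that allowed the move are liquidlike again. Meanwhile these neighbors may become solidlike in turn, so the obstruction is a tree that grows and shrinks.

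We first describe the motion of this tree. Let $\omega$ be a finite rooted tree in which each node is either a leaf or has $\ff$ ordered children. It has $N(\omega)$ internal nodes and $|\omega|=\ff N+1$ nodes in all. Each leaf acquires $\ff$ children at rate $u$. Each node whose children are all leaves loses them at rate $1$. This is the reversible growth process studied by Puha and Liggett~\cite{Puha}. Denote its rates by $W_{\omega\omega'}$, and let $P_t(\omega)$ be its law when started from the single leaf $\bullet$. Comparison with pure growth shows that all moments of $|\omega|$ are finite and that
\beq
\sum_\omega P_t(\omega)\,|\omega|^2\le e^{Kt}.
\label{moment}
\eeq

Put $\phi(t)=P_t(\bullet)$, and let $\star$ be the tree with $N=1$. Apart from the exchange between $\bullet$ and $\star$, the $\ff$ subtrees $\omega_j$ attached to the root move as independent copies of the process. That exchange acts as a source at $\star$, of strength $u\phi-P_t(\star)=-\dot\phi$. Solving the master equation with this source gives, for $\omega\ne\bullet$,
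\beq
P_t(\omega)=-\int_0^t\dot\phi(t')\prod_{j=1}^{\ff}P_{t-t'}(\omega_j)\,\dd t' .
\label{branch}
\eeq
For $\omega=\star$ this reads $\dot\phi+u\phi+\phi^\ff*\dot\phi=0$. Thus $\phi$ is the \MCT\ solution in the statement.

Next we plant trees in the lattice. Place the root of $\omega$ at $o$. At an internal node placed at $i$, choose a color $\alpha$ uniformly, and place its children on a uniformly chosen ordered set of $\ff$ distinct sites of $A_{i\alpha}$. Call the resulting placement $\theta$ \emph{regular} if $\{o\}$ and all the chosen groups are pairwise disjoint, and let $S$ be their union. For regular $\theta$ define
\beq
h_\theta=\prod_{\text{internal }i}\frac{Q\,n_i^{\alpha_i}}{p}\ \prod_{\text{leaves }j}\frac{n_j^0}{q},
\eeq
so that $\la h_\theta\ra=1$. Otherwise put $h_\theta=0$. Let $\rho_\omega=\mathbb E_\theta\,h_\theta$ be the average over placements. Writing $L$ for the generator of the spin dynamics and $\|X\|=\la|X|\ra$, we claim that
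\beq
\Big\|L\rho_\omega-\sum_{\omega'}W_{\omega\omega'}(\rho_{\omega'}-\rho_\omega)\Big\|\le K\epsilon\,|\omega|^2 .
\label{key}
\eeq
This is an approximate version of the intertwining relation of Ref.~\cite{RoPi}. The generator acts on one factor of $h_\theta$ at a time, through
\begin{align}
Ln_j^0&=\sum_{\beta=1}^Q c_{j\beta}\,(n_j^\beta-r\,n_j^0),\label{L0}\\
Ln_j^\beta&=c_{j\beta}\,(r\,n_j^0-n_j^\beta).\label{Lb}
\end{align}
It is therefore enough to bound the error at each node by $K\epsilon|\omega|$. We shall use $r\le\epsilon^2$ and $k/Q\le(\ff+1)\epsilon^2$.

(a) \emph{Leaves.} Let $\theta$ be regular, with a leaf $y$ at site $j$. Call a color $\beta$ \emph{free} if $A_{j\beta}$ does not meet $S$. At most $|S|\le k|\omega|$ colors are not free. Let $b_{j\beta}$ count the $\ff$-subsets of $A_{j\beta}$ that are entirely liquidlike. Then
\begin{gather}
rQ\la b\ra=u,\qquad \la b^2\ra\le2^\ff\la b\ra,\nonumber\\
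\la|b-c|\ra\le(k-\ff)q\,\la b\ra .
\label{bmom}
\end{gather}
Both inequalities follow by conditioning on one liquidlike $\ff$-subset. The conditional mean of $b$ is $\sum_l\binom{\ff}{l}\binom{k-\ff}{l}q^l\le2^\ff$. Moreover $0\le b-c\le b$, and $b\ne c$ requires a liquidlike spin among the other $k-\ff$.

Let $\omega^y$ be the tree in which $y$ has acquired children. Its placement is regular exactly when $\theta$ is regular and the new color is free. Write $h_\theta=h'_\theta\,n_j^0/q$, with $h'_\theta=0$ for irregular $\theta$. Averaging over the new color and the new children gives
\beq
u\,\rho_{\omega^y}=\mathbb E_\theta\Big[\frac{h'_\theta}{q}\sum_{\beta\ \rm free}b_{j\beta}\,n_j^\beta\Big].
\label{split}
\eeq
Now replace $c_{j\beta}$ in Eq.~(\ref{L0}) by $b_{j\beta}$ for free colors, and by $0$ for the others. Since $\la n_j^\beta+rn_j^0\ra/q=2r$, the norm of the error is at most
\beq
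2\big[\,u(k-\ff)q+r|\omega|+uk|\omega|/Q\,\big].
\eeq
The first term comes from the free colors, by Eq.~(\ref{bmom}). The second comes from the at most $|\omega|$ groups that contain a planted leaf. The third comes from the remaining nonfree groups, in which any planted spin is solidlike and so $\la h'_\theta\,c_{j\beta}\ra\le\la b\ra$.

After this replacement, the contribution of $y$ to $L\rho_\omega$ is $u\rho_{\omega^y}-\mathbb E_\theta[h_\theta U]$, where $U=r\sum_{\beta\ \rm free}b_{j\beta}$. The terms of $U$ are independent of each other and of $h_\theta$. Its mean differs from $u$ by at most $uk|\omega|/Q$, and its variance is at most $2^\ff ru$. Hence
\beq
\big\|\mathbb E_\theta[h_\theta U]-u\rho_\omega\big\|\le K\epsilon|\omega| ,
\label{lln}
\eeq
and the leaf contributes $u(\rho_{\omega^y}-\rho_\omega)$ within the allowed error.

(b) \emph{Nodes whose children are all leaves.} Such a node is the node $y$ of a tree of the form $\omega^y$. Apply Eq.~(\ref{Lb}) to the factor $n_j^\beta$ in Eq.~(\ref{split}), and use $b_{j\beta}c_{j\beta}=b_{j\beta}$. The contribution of $y$ to $L\rho_{\omega^y}$ is exactly $\mathbb E_\theta[h_\theta U]/u-\rho_{\omega^y}$. By Eq.~(\ref{lln}), this is $\rho_\omega-\rho_{\omega^y}$ within the allowed error.

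(c) \emph{Other internal nodes.} At least one child is solidlike. The constraint then requires a liquidlike spin among the other $k-\ff$ sites of the chosen group. By regularity no node is placed on these sites, so the contribution has norm at most $2(k-\ff)q$.

Summing (a)--(c) over the nodes proves Eq.~(\ref{key}). We now differentiate $\sum_\omega P_{t'}(\omega)\,e^{(t-t')L}\rho_\omega$ with respect to $t'$ and integrate from $0$ to $t$; the moment bounds justify doing so term by term. Since $e^{tL}$ does not increase the norm, Eqs.~(\ref{moment}) and (\ref{key}) give
\beq
\Big\|e^{tL}\rho_\bullet-\sum_\omega P_t(\omega)\rho_\omega\Big\|\le K\epsilon\,e^{Kt}.
\label{state}
\eeq
By reversibility, $e^{tL}\rho_\bullet$ is the probability density of the whole configuration at time $t$, relative to equilibrium, given $s_o(0)=0$. Thus $\Phi(t)=\la n_o^0\,e^{tL}\rho_\bullet\ra$. Since $\la n_o^0\rho_\omega\ra=\delta_{\omega,\bullet}$, Eq.~(\ref{bound}) follows.

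For $u\le\uc$, kill the tree process when $N$ first exceeds $M$. Detailed balance gives $P_t(\omega)\le u^{N(\omega)}$. The number of trees with $N\ge1$ internal nodes is $\binom{\ff N}{N}/[(\ff-1)N+1]\le K\uc^{-N}N^{-3/2}$. So the killing probability up to time $t$ is at most $KtM^{-1/2}$, and the errors (\ref{key}) add up to at most $Kt\epsilon M^{3/2}$. Repeating the last step with $M=\lceil\epsilon^{-1/2}\rceil$ gives the bound $K\epsilon^{1/4}t$.

It remains to check the hypotheses of Eq.~(\ref{uniform}). Reversibility makes $\Phi$ nonincreasing, and $f=0$ for $u>\uc$. For $u\le\uc$, the sum $Z=\sum_\omega u^{N(\omega)}$ is the smallest positive root of $Z=1+uZ^\ff$, so $f=1/Z$. A spin $i$ with initial color $\alpha$ becomes liquidlike only after $\ff$ spins of $A_{i\alpha}$ have been liquidlike. Trace these first times backward from $o$. The procedure ends, because rates and coordination are finite. On the Bethe lattice it never meets a site twice, because the times strictly decrease. Hence $s_o$ can be liquidlike at some time only if the initial configuration contains a planted tree. The probability of this is at most
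\beq
\sum_\omega\Big[p\binom k\ff\Big]^{N}q^{(\ff-1)N+1}=qZ .
\eeq
The function $\psi=e^{tL/2}n_o^0$ vanishes outside this event and has mean $q$. The Cauchy-Schwarz inequality gives $q\Phi(t)=\la\psi^2\ra\ge q/Z$. Thus $\Phi\ge f$, which completes the proof.

Equation~(\ref{state}) also gives the crossover a geometrical meaning. Conditioning on one liquidlike spin amounts to planting one tree in an equilibrium background. By Eq.~(\ref{branch}), at each time this tree has the law of a branching process in which a leaf survives to age $t$ with probability $\phi(t)$. Its mean number of leaves obeys $\ell=\phi-\ff\,\dot\phi*\ell$, or
\beq
\hat\ell=\frac{\hat\phi}{\ff\,(\zeta\hat\phi-\fc)} .
\eeq
At $\uc$, the critical decay corresponds to $\ell\propto t^a$, so $a$ is the growth exponent of the tree. In the liquid the tree eventually grows exponentially, at the rate $\zeta$ for which $\zeta\hat\phi$ crosses the plateau. By the first law in Eq.~(\ref{scaling}), this rate is of order $1/t_\sigma$.

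{\bf General kernels}. -- Facilitation has given us two classes of kernels. All polynomial kernels are obtained if the neighbors constrain the \emph{direction} in which a vector spin can move. We follow here the observation of Kawasaki and Kim that a singular mobility matrix can cause arrest~\cite{KaKi}.

Let $\nu$ take finitely many values, and let each $\cF_\nu$ be a finite sum of monomials $v\,\phi_{\nu_1}\cdots\phi_{\nu_n}$ with $v>0$. This includes the discretized \MCT\ of hard spheres~\cite{Franosch}. Build a rooted tree of height $h$ whose sites carry labels $\nu$. For each monomial of $\cF_\nu$, a site $i$ with label $\nu$ has $Q$ disjoint groups of $n$ children, with labels $\nu_1,\dots,\nu_n$. Its spin is $\mathbf s_i=(x_i,\mathbf y_i)$, where $x_i$ is real and $\mathbf y_i$ has one real component per group. The energy is $\frac12\sum_i|\mathbf s_i|^2$ and the temperature is $1$, so all components are independent standard Gaussians in equilibrium.

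Let $\mathbf w_i$ be the vector whose component for the group $(j_1,\dots,j_n)$ is $\sqrt{v/Q}\;x_{j_1}\cdots x_{j_n}$. The constraint is that spin $i$ moves only along $\mathbf e_i=(1,\mathbf w_i)$:
\beq
\dd\mathbf s_i=\mathbf e_i\Big[-\frac{\mathbf e_i\cdot\mathbf s_i}{\tau_\nu}\,\dd t+\sqrt{\frac2{\tau_\nu}}\;\dd B_i\Big],
\label{sde}
\eeq
with independent Brownian motions $B_i$. Sites of height $0$ have no children and only the component $x_i$. Given the paths of the descendants, Eq.~(\ref{sde}) is linear and preserves the standard Gaussian law of $\mathbf s_i$. The process is therefore well defined and stationary. It obeys detailed balance, because the mobility $\mathbf e_i\mathbf e_i^{\sf T}/\tau_\nu$ does not depend on $\mathbf s_i$.

\emph{Let the root have label $\nu$, and put $\Phi_\nu(t)=\la x(t)x(0)\ra$ there. With $\phi_\nu$ the \MCT\ solution,}
\beq
|\Phi_\nu(t)-\phi_\nu(t)|^2\le\frac{e^{Kt}-1}{Q}+\frac{(Kt)^h}{h!},
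\label{bound3}
\eeq
\emph{where $K$ now depends only on the kernels and on the $\tau_\nu$. As $Q,h\to\infty$, the finite-dimensional distributions of $x(t)$ converge to those of the centered stationary Gaussian process with covariance $\phi_\nu$.}

To see this, fix the paths of the descendants and let $(C,\mathbf Y)$ be the conditional mean of $\mathbf s(t)\,x(0)$. Equation~(\ref{sde}) gives $\dot{\mathbf Y}=\mathbf w\,\dot C$ and $\tau_\nu\dot C=-C-\mathbf w\cdot\mathbf Y$, with $C(0)=1$ and $\mathbf Y(0)=0$. Eliminating $\mathbf Y$, much as one eliminates an oscillator bath~\cite{Zwanzig}, we find
\beq
\tau_\nu\dot C(t)+C(t)+\int_0^tG(t,t')\,\dot C(t')\,\dd t'=0,
\label{gle}
\eeq
with the random kernel $G(t,t')=\mathbf w(t)\cdot\mathbf w(t')$. The children are independent. So the mean of $G$ is $\cF_\nu$ evaluated on their correlators at $t-t'$. Each monomial contributes at most $3^nv^2/Q$ to its variance, since $\la x^4\ra=3$.

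The difference $\delta=C-\phi_\nu$ vanishes at $t=0$ and obeys Eq.~(\ref{gle}) with right-hand side
\beq
\eta(t)=\int_0^t\big[m_\nu(t-t')-G(t,t')\big]\dot\phi_\nu(t')\,\dd t' .
\eeq
Multiplying that equation by $\dot\delta$ and integrating gives
\beq
\tau_\nu\!\int_0^t\!\dot\delta^2+\frac{\delta(t)^2}2+\frac12\Big|\int_0^t\!\mathbf w\,\dot\delta\,\Big|^2=\int_0^t\!\eta\,\dot\delta .
\eeq
Since $\eta\dot\delta\le\tau_\nu\dot\delta^2+\eta^2/(4\tau_\nu)$, we get $\delta(t)^2\le\int_0^t\eta^2/(2\tau_\nu)$.

Let $\Delta_h(t)$ be the supremum of $\la\delta^2\ra$ at height $h$, over all labels and all times up to $t$. Monotonicity of $\phi_\nu$ gives $\int|\dot\phi_\nu|\le1$, and $\cF_\nu$ is Lipschitz for arguments in $[-1,1]$. Therefore $\la\eta(t)^2\ra\le K[1/Q+\Delta_{h-1}(t)]$, and
\beq
\Delta_h(t)\le K\int_0^t\Big[\frac1Q+\Delta_{h-1}(t')\Big]\dd t' .
\eeq
Iterating from $\Delta_0\le1$ bounds $\Delta_h$ by the right-hand side of Eq.~(\ref{bound3}), which follows because $\Phi_\nu=\la C\ra$. By stationarity, the same bound holds for the conditional covariance of $x$ at any two times. Given the descendants, $x$ is a centered Gaussian process, and its covariance converges in mean square to $\phi_\nu$. This proves the second assertion.

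\medskip

{\bf Conclusions}. -- We have proved that the ideal \MCT\ equation is the exact large-connectivity dynamics of systems with trivial thermodynamics. For these systems the correspondence found in Ref.~\cite{Sellitto} extends from the leading asymptotic laws to the whole relaxation curve, including the $\alpha$ master function. It holds at discontinuous transitions, in the glass phase, and far from any singularity.

The results also give an explicit form to the map between \CFS\ and \RFOT, at the level of equilibrium dynamics (for a map of a different kind, see Ref.~\cite{Foini}). Facilitation by $\ff$ spins corresponds to an interaction among $\ff+1$ spins. More generally, above its dynamical transition a spin of a mixed spherical model is a Gaussian process whose covariance solves Eq.~(\ref{mct})~\cite{pspin}. It therefore has the same limit law as the component $x$ in Eq.~(\ref{sde}), for the corresponding kernel. No equilibrium record of this one variable, at any number of times, can distinguish the rugged energy landscape from the quadratic one. This is a precise instance of the ambiguity of the dynamical inverse problem raised in Ref.~\cite{Sellitto}.

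In all three cases the connectivity diverges before $\sigma\to0$. We do not claim that Eq.~(\ref{mct}) holds for the \FA\ model with $z=4$, nor that the glass is stable at infinite times in a fixed finite dimension. Nor do our results extend the map to aging, or to the thermodynamics below the Kauzmann temperature. It also remains open which other kernels can be produced by facilitation in the strict sense, where liquidlike spins only ever help their neighbors to move.

\end{document}
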